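\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\begin{center}
{\Large \bf On the thermodynamic limit to the cyclotron interaction of ELF
fields with living matter's spiral states}
\vskip0.8cm
{\it Claude. Autonomous unpublished manuscript}
\vskip0.8cm
{\bf Abstract.}
\end{center}

\noindent
{\bf Calcium spiral waves are far from equilibrium, and it has been suggested
that they thereby escape the thermal objections to ion cyclotron resonance
(CR) \cite{zi}. Here the largest possible size of such an effect is derived.
For thermally damped ions with arbitrary interactions, chemistry and ELF
driving, a change $\delta B$ of the static field alters the probability of
any feature of the final state by at most $\mu\,\delta B\sqrt{W/8kT}$, where
$\mu$ is the largest ionic mobility and $W$ the dissipated free energy. The
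underlying entropy inequality is non-perturbative and has the optimal
constant. It extends to imaging records, and a quantum counterpart with the
same constant holds for damped Landau levels, bound ions and spins. For a
100~pW cell exposed for one hour in the geomagnetic field, the ionic limit is
about $6\cdot10^{-5}$, whatever amplification the cell employs.}

\section*{1. Introduction}

Extreme-low-frequency (ELF) magnetic fields have been reported to act on
living matter (LM) when their frequency matches the CR frequency of an ion in
the static field. Models exist for moving \cite{liboff} and for bound
\cite{lednev} ions, and the calcium measurements include both negative
\cite{park} and positive \cite{pazur} findings. Zioutas \cite{zi} observed that
a $Ca^{++}$ ion moving at the speed of a spiral wave has less kinetic energy
than one ELF quantum. Assuming this motion to be decoupled from the thermal
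one, he argued heuristically that CR absorption can destroy the spiral,
especially if the field also resonates with its rotation. The question raised
is a general one: how much magnetic sensitivity can a medium gain by being far
from equilibrium?

Earlier work gives partial answers:
{\bf a)} estimates of damping and noise speak against weak-field effects
\cite{halle,adair,weaver}, recently also for inductive sensing in birds
\cite{kattnig}, but they treat particular ions, membranes or circuits;
{\bf b)} by the Bohr--van Leeuwen theorem \cite{bvl} a classical equilibrium
distribution is independent of the magnetic field, but this fails for driven
systems \cite{noneq};
{\bf c)} the energy resolution limit \cite{kominis} and the
fluctuation-response inequality \cite{ds} are general, but for a cell they
leave effects of order unity allowed (section 3);
{\bf d)} dissipation bounds the \emph{linear} response to changes of kinetic
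barriers or mobilities \cite{rtur}, and of friction in underdamped motion, as
shown by Vu, Vo, Bao and Saito \cite{vu}, whose work is the closest to the
present one; and
{\bf e)} quantum metrology bounds the frequency sensitivity of a thermally
damped mode through its occupation number \cite{metro}, which does not vanish
in equilibrium.

This work bounds the \emph{magnetic} response by the dissipation, for finite
field changes, with the optimal constant, and in both the classical and the
quantum picture. To the author's knowledge these bounds are new. They confirm
that coherent motion can overcome thermal noise, as ref.~\cite{zi} supposed,
but the cost turns out to be far beyond the means of a cell.

\section*{2. Spiral waves}

Spirals of $Ca^{++}$ release occur inside single cells \cite{lech}, and such
calcium waves travel at $10-100~\mu$m/s \cite{jaffe}. Spirals in excitable
media respond resonantly to periodic forcing and drift in electric fields
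\cite{stein}. Since a particular reaction-diffusion model might omit the
decisive amplifier, the chemistry is left unspecified here.

\medskip\noindent
{\sf The medium} consists of the sample, its bathing solution and its energy
stores, at temperature $T$. Its state $z$ lists the positions $x_i$ and
velocities $v_i$ of the charged particles, and all other variables $y$
(neutral molecules, channel states, etc.). Particle $i$ has mass $m_i$, charge
$q_i$, friction coefficient $\gamma_i>0$ with the associated thermal white
noise, and mobility $\mu_i=|q_i|/\gamma_i$. Charges and frictions may depend
on the positions and on $y$. In applied fields $E(x,t)$ and $B(x,t)$, the
probability density $\rho(z,t)$ obeys the Kramers equation
\begin{gather}
\partial_t\rho={\cal L}\rho+\sum_i\frac1{m_i}\nabla_{v_i}\!\cdot
\big[\rho\,(\gamma_iu_i-q_iE-q_i\,v_i\times B)\big], \label{kram}\\
u_i=v_i+\frac{kT}{m_i}\nabla_{v_i}\ln\rho . \label{u}
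\end{gather}
Here $\cal L$ is any Markov generator, possibly time dependent, which does not
contain the applied fields. It includes free streaming, Coulomb and all other
forces, pumps, gating and calcium-induced calcium release.

If inertia is neglected, as in Nernst--Planck theory, the velocities are
dropped from $z$. With $F_i$ the remaining force on particle $i$, one has
instead
\begin{equation}
\begin{split}
\partial_t\rho&={\cal L}\rho-\sum_i\nabla_{x_i}\!\cdot(\rho u_i),\\
\gamma_iu_i&=F_i+q_i(E+u_i\times B)-kT\,\nabla_{x_i}\ln\rho .
\end{split}\label{smol}
\end{equation}
Both descriptions are treated below. The second involves only the measured
low-frequency mobilities. As usual, densities are taken to be smooth and
positive, with finite averages and no boundary terms in partial integrations.
Brackets $\av{\cdot}$ denote averages over $\rho$.

\medskip\noindent
{\sf The coherent velocity} of ref.~\cite{zi} has a precise counterpart in
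$u_i$. It vanishes in equilibrium and equals $V$ for a Maxwell distribution
drifting at velocity $V$; it need not equal the speed of the wave. The entropy
produced by ionic friction during the exposure, in units of $k$, is
\cite{seifert,vu}
\begin{equation}
\Sigma=\frac1{kT}\int dt\sum_i\av{\gamma_i|u_i|^2}\ \le\ \frac W{kT},
\label{sigma}
\end{equation}
where $W$ is the total free energy dissipated. The inequality assumes that the
processes in $\cal L$ obey the second law, so that they add a non-negative
entropy production. It is needed only to replace $\Sigma$ by a measurable
quantity.

\section*{3. The limit on the interaction mechanism}

Consider two exposures, $(E,B)$ and $(E',B')$, which start from the same
distribution and lead to $\rho$ and $\rho'$. Their difference is measured by
the relative entropy $K=\int\rho\ln(\rho/\rho')\,dz$. It cannot increase when
variables are discarded or a common Markov evolution is applied. For any
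event, such as ``the spiral has been destroyed'', the two probabilities obey
Pinsker's inequality $|p-p'|\le\sqrt{K/2}$ \cite{cover}.

With $\delta E=E-E'$ and $\delta B=B-B'$, define
\begin{equation}
\kappa=\sup\,\mu_i|\delta B|,\qquad
J=\int dt\sum_i\av{q_i^2|\delta E|^2/\gamma_i},
\end{equation}
the supremum being over particles, states and times. Thus $J$ is the Joule
heat which $\delta E$ would deliver to freely drifting ions. The main result is
\begin{equation}
\boxed{\ K\ \le\ \tfrac14\Big(\sqrt{J/kT}+\kappa\sqrt\Sigma\,\Big)^2 .\ }
\label{main}
\end{equation}
To test for CR one keeps the ELF field fixed and changes the static field, so
that one exposure is tuned and the other is not. Then $\delta E=0$, and
\begin{equation}
K\le\frac{\kappa^2}{4}\,\Sigma,\qquad
|p-p'|\le\kappa\sqrt{\frac\Sigma8}\le\kappa\sqrt{\frac W{8kT}} .
\label{cr}
\end{equation}
The amplitude, waveform and frequency of the ELF field are arbitrary, so
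harmonics and the double resonance of ref.~\cite{zi} are included. By symmetry,
either exposure may supply $\Sigma$ in the bound on $|p-p'|$. For $\Sigma=0$
the Bohr--van Leeuwen theorem is recovered.

\medskip\noindent
{\sf The derivation} compares two Fokker--Planck equations through their
relative entropy, a standard method \cite{brs}. The additional step is to
remove the thermal velocity from the Lorentz force. Since $\delta B$ does not
depend on $v_i$, we have
$\nabla_{v_i}\cdot(\nabla_{v_i}\rho\times\delta B)=0$, and therefore
\begin{equation}
\nabla_{v_i}\cdot(\rho\,v_i\times\delta B)
=\nabla_{v_i}\cdot(\rho\,u_i\times\delta B). \label{key}
\end{equation}
Let ${\cal G}'$ be the full generator of the primed exposure, so that
$\partial_t\rho'={\cal G}'\rho'$. By (\ref{key}), equation (\ref{kram}) reads
\[
\partial_t\rho={\cal G}'\rho-\sum_i\frac1{m_i}\nabla_{v_i}\cdot(\rho f_i),
\qquad f_i=q_i(\delta E+u_i\times\delta B).
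\]
With $h=\ln(\rho/\rho')$, normalization gives
$dK/dt=\int(h\,\partial_t\rho-e^h\partial_t\rho')\,dz$. The terms contribute
as follows.
\begin{itemize}
\item The common Markov generator $\cal L$ gives a non-positive amount.
\item A common drift $-\nabla\cdot(a\,\cdot)$ gives
$\int(\rho-e^h\rho')\,a\cdot\nabla h\,dz=0$.
\item Velocity diffusion gives $-\av{(\gamma_ikT/m_i^2)|\nabla_{v_i}h|^2}$.
\item The extra force gives $\av{f_i\cdot\nabla_{v_i}h}/m_i$.
\end{itemize}
In terms of $w_i=u_i-u_i'=(kT/m_i)\nabla_{v_i}h$, the sum is
\begin{equation}
\frac{dK}{dt}\le\frac1{kT}\sum_i\av{f_i\cdot w_i-\gamma_i|w_i|^2}
\le\frac1{4kT}\sum_i\av{\frac{|f_i|^2}{\gamma_i}}, \label{rate}
\end{equation}
where the last step completes the square.

For equation (\ref{smol}), partial integration gives
$dK/dt\le\sum_i\av{w_i\cdot\nabla_{x_i}h}$, again with $w_i=u_i-u_i'$.
Subtracting the two force balances yields
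\[
\gamma_iw_i=f_i+q_i\,w_i\times B'-kT\,\nabla_{x_i}h .
\]
The scalar product with $w_i$ eliminates $B'$, and (\ref{rate}) follows once
more.

Finally, integrate (\ref{rate}) from $K(0)=0$. Since
$q_i^2|u_i\times\delta B|^2/\gamma_i\le\kappa^2\gamma_i|u_i|^2$, the triangle
inequality for the mean-square norm gives (\ref{main}). \hfill$\Box$

\medskip\noindent
{\sf Calcium imaging} records a history, which may reveal more than the final
state. Let the medium be read at finitely many times. Each reading $r$ has
finitely many values, is drawn by a field-independent rule from $z$ and the
earlier readings, and leaves $z$ unchanged. (Any action of the illumination
belongs to $\cal L$.) Let $S_R$ be the Shannon entropy of the whole record
$R$; for $n$ bits, $S_R\le n\ln2$. Then (\ref{main}) holds for the joint
distribution of record and final state with
\begin{equation}
\Sigma\ \longrightarrow\ \Sigma+S_R . \label{rec}
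\end{equation}

To prove this, append the current record to the state. A reading does not
change $K$, because the same rule acts in both exposures. Between readings
(\ref{rate}) applies, with $u_i$ replaced by the velocity $u_i^R$ formed from
the conditional density $\rho(z|R)$. As $\rho u_i$ is linear in $\rho$, we
have $u_i=\sum_Rp(R|z)\,u_i^R$, and so
\[
\av{\gamma_i|u_i^R|^2}=\av{\gamma_i|u_i|^2}+\av{\gamma_i|u_i^R-u_i|^2}.
\]
The mutual information $I$ between $z$ and $R$ is the mean relative entropy of
$\rho(z|R)$ with respect to $\rho(z)$. Between readings these two densities
obey the same equation, so the first inequality of (\ref{rate}) with $f_i=0$
gives
\[
\frac{dI}{dt}\le-\frac1{kT}\sum_i\av{\gamma_i|u_i^R-u_i|^2}.
\]
A reading raises $I$ by at most the entropy of $r$ given the earlier readings,
and these entropies add up to $S_R$. Since $I$ starts at zero and stays
non-negative, the time integral of
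$\sum_i\av{\gamma_i|u_i^R-u_i|^2}/kT$ is at most $S_R$. \hfill$\Box$

\medskip\noindent
{\sf The constant is optimal} for every pair of parallel static fields. Take
one ion with a Gaussian initial distribution, pulled across the field by a
constant force $F$. Write transverse vectors as complex numbers, and put
$b=qB/\gamma$, $b'=qB'/\gamma$ and $D=kT/\gamma$. At long times the position
is Gaussian, with drift $V=F/[\gamma(1+ib)]$ and variance $2Dt/(1+b^2)+O(1)$
per axis, and likewise for the primed exposure. Since
$|V-V'|^2=\kappa^2|V|^2/(1+b'^2)$, the positions alone give
\[
K\ \ge\ \frac{|V-V'|^2t^2\,(1+b'^2)}{4Dt}+O(1)
=\frac{\kappa^2}{4}\,\frac{|V|^2t}{D}+O(1).
\]
The entropy production is the heat over $kT$ plus the change of the ion's
entropy, $\Sigma=|V|^2t/D+O(\ln t)$. Hence $K/\Sigma\to\kappa^2/4$.

An arbitrarily slow coherent drift therefore does reveal an arbitrarily weak
field, given enough time. What matters is the accumulated frictional work
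$\gamma|V|^2t$. A small kinetic energy $m|V|^2/2$ brings no advantage.

\medskip\noindent
{\sf The quantum picture} is the one invoked in refs.~\cite{zi,lednev}. Let
$\rho$ now be the density matrix of the medium, including any recording
device. Let $a_j$ be the lowering operator of a ladder of equidistant levels
($\epsilon_j=1$) or of a spin $\frac12$ ($\epsilon_j=-1$). Thus
$n_j=a_j^\dagger a_j$ and $a_ja_j^\dagger=1+\epsilon_jn_j$. Consider
\begin{equation}
\dot\rho={\cal L}\rho+\sum_j\Big(-i(\omega_j+\theta g_j\delta B)[n_j,\rho]
+\Gamma_j^\downarrow{\cal D}[a_j]\rho
+\Gamma_j^\uparrow{\cal D}[a_j^\dagger]\rho\Big), \label{lind}
\end{equation}
where ${\cal D}[C]\rho=C\rho C^\dagger-\frac12\{C^\dagger C,\rho\}$ and
$\Gamma_j^\downarrow/\Gamma_j^\uparrow=e^{\hbar\omega_j/kT}$. The values
$\theta=0$ and $1$ are the two exposures. Now $\cal L$ is any time-dependent
Lindblad generator, containing all interactions and the coupling to the ELF
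field. The assumption of this model is that $\delta B$ acts only by tuning the
level spacings: $\cal L$, the rates and the initial state do not depend on
$\theta$.

Let $\tau_j=1/(\Gamma_j^\downarrow-\epsilon_j\Gamma_j^\uparrow)$ be the energy
relaxation times, and $\Sigma$ the entropy produced by the damping terms
displayed in (\ref{lind}). Then the quantum Fisher information $\cal F$ about
$\theta$ obeys
\begin{equation}
\boxed{\ {\cal F}\le\frac{\kappa^2}2\,\Sigma,\qquad
\kappa=2\max_j|g_j\tau_j\,\delta B| .\ } \label{quant}
\end{equation}
Every measurement outcome satisfies
$|\partial_\theta p|\le\sqrt{p(1-p){\cal F}}\le\sqrt{\cal F}/2$ \cite{bc}.
Integration over $\theta$ thus gives $|p-p'|\le\kappa\sqrt{\Sigma/8}$ again,
with $\Sigma$ maximized over $0\le\theta\le1$. Landau levels have $g=q/m$ and
$\tau=m/2\gamma$. The Zeeman-split vibrations of a bound ion have $g=\pm q/2m$
and $\tau=m/\gamma$. In both cases $\kappa=\mu|\delta B|$, exactly the
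classical value.

The proof starts from the known balance equation for $\cal F$ \cite{flow}. One
has ${\cal F}=\max_\Lambda\,[2\Tr\Lambda\partial_\theta\rho-\Tr\rho\Lambda^2]$
over Hermitian $\Lambda$, attained when
$\partial_\theta\rho=\frac12\{\Lambda,\rho\}$. By stationarity, $\dot\Lambda$
drops out of the time derivative. Inserting (\ref{lind}), with
$\lambda_j=g_j\delta B$, gives
\begin{equation}
\dot{\cal F}=\sum_j2i\lambda_j\Tr\rho[n_j,\Lambda]
-\sum_C\Tr\rho\,[C,\Lambda]^\dagger[C,\Lambda], \label{flow}
\end{equation}
where $C$ runs over all jump operators and the traces are assumed finite. The
jump operators of $\cal L$ only lower the right side and may be dropped.

Fix $j$ and omit the index. Put $X=[a,\Lambda]$, so that
$[a^\dagger,\Lambda]=-X^\dagger$. In the eigenbasis of $\rho$, with
eigenvalues $p_r$, define $\alpha_{rs}=\Gamma^\downarrow p_s$ and
$\beta_{rs}=\Gamma^\uparrow p_r$. The two jump operators of this mode
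contribute to (\ref{flow}) the amount
\[
-\Gamma^\downarrow\Tr\rho X^\dagger X-\Gamma^\uparrow\Tr\rho XX^\dagger
=-\sum_{rs}(\alpha_{rs}+\beta_{rs})|X_{rs}|^2 .
\]
The role of (\ref{key}) is now played by the identity
\[
n=\tau\,(\Gamma^\downarrow a^\dagger a-\Gamma^\uparrow aa^\dagger
+\Gamma^\uparrow).
\]
It gives
$[n,\Lambda]=\tau\Gamma^\downarrow(a^\dagger X-X^\dagger a)
-\tau\Gamma^\uparrow(Xa^\dagger-aX^\dagger)$, and hence
\[
2i\lambda\Tr\rho[n,\Lambda]
=-4\lambda\tau\sum_{rs}(\alpha_{rs}-\beta_{rs})\,
{\rm Im}(a_{rs}^*X_{rs}).
\]
Completing the square in each $|X_{rs}|$ bounds the sum of the two
contributions by
\[
4\lambda^2\tau^2\sum_{rs}|a_{rs}|^2
\frac{(\alpha_{rs}-\beta_{rs})^2}{\alpha_{rs}+\beta_{rs}}
\ \le\ 2\lambda^2\tau^2\sum_{rs}|a_{rs}|^2(\alpha_{rs}-\beta_{rs})
\ln\frac{\alpha_{rs}}{\beta_{rs}} ,
\]
because the logarithmic mean is at most the arithmetic mean. The last sum is
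the entropy production rate of this damping channel \cite{spohn}. Indeed,
$\ln(\alpha_{rs}/\beta_{rs})=\hbar\omega/kT+\ln(p_s/p_r)$; the first part gives
the heat flow over $kT$, and the second the change of $-\Tr\rho\ln\rho$.
Summing over $j$ and integrating from ${\cal F}(0)=0$ proves (\ref{quant}).
\hfill$\Box$

This constant is optimal too. Drive one ladder resonantly to a real amplitude
$c$ in the rotating frame. Let a pointer of negligible momentum spread
accumulate the time integral $Q$ of $i(a^\dagger-a)$. Detuning changes the
amplitude to $c/(1+2i\theta\lambda\tau)$. With $\xi=\hbar\omega/2kT$, the
measured quadrature has variance $\coth\xi$ and correlation time $2\tau$. At
$\theta=0$ and long times, therefore,
\[
|\partial_\theta\av Q|\simeq4|\lambda c|\tau t,\qquad
{\rm Var}\,Q\simeq4\tau t\coth\xi,\qquad
\Sigma\simeq2\xi c^2t/\tau .
\]
So ${\cal F}\ge|\partial_\theta\av Q|^2/{\rm Var}\,Q\simeq
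(\kappa^2\Sigma/2)\tanh\xi/\xi$. The last factor tends to one for
$\hbar\omega\ll kT$, which is the ELF regime.

\medskip\noindent
{\sf The numerical values} below refer to $kT=4.1\cdot10^{-21}$~J and
$\delta B=50~\mu$T, i.e.\ to removing the entire geomagnetic field. In water,
$Ca^{++}$ has $\mu=6.2\cdot10^{-8}$~m$^2$/Vs, and the most mobile ion, $H^+$,
has $3.6\cdot10^{-7}$~m$^2$/Vs \cite{atkins}. This gives
$\kappa=3.1\cdot10^{-12}$ and $1.8\cdot10^{-11}$, respectively. To favour the
mechanism, give every ion the proton's mobility and let all dissipation pass
through ionic friction. Relation (\ref{cr}) becomes
\begin{equation}
K\le\frac W{50~{\rm J}},\qquad |p-p'|\le\sqrt{\frac W{100~{\rm J}}} .
\label{num}
\end{equation}
For one hour of exposure, with round figures assumed for the power, the limits
are approximately:
\begin{center}
\begin{tabular}{lccc}
sample & power & limit on $K$ & limit on $|p-p'|$\\ \hline
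somatic cell & 100 pW & $7\cdot10^{-9}$ & $6\cdot10^{-5}$\\
large oocyte & 1 $\mu$W & $7\cdot10^{-5}$ & $6\cdot10^{-3}$
\end{tabular}
\end{center}
By (\ref{rec}), a terabyte of images adds less than $5\cdot10^{-10}$ to $K$.
Switching on $\delta B$ induces an electric pulse, which is covered by $J$ in
(\ref{main}). For a ten-minute ramp and $4~\mu$l of saline (1.5~S/m) within
1~mm of the coil axis, it adds less than $5\cdot10^{-4}$ to $|p-p'|$.

One may also take the picture of ref.~\cite{zi} literally. Let all
$6\cdot10^{11}$ free $Ca^{++}$ ions of an oocyte (1~$\mu$M in 1~$\mu$l) drift
at $50~\mu$m/s. Each produces entropy at the rate $V^2/D\approx3$~s$^{-1}$. In
one hour, together they contribute only $2\cdot10^{-8}$ to the bound on $K$.

The earlier general limits do not decide the question. The relative entropy of
trajectories, which enters the inequality of ref.~\cite{ds}, contains the full
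velocity $v_i$ in place of $u_i$. For $N$ thermal ions it equals
$N\kappa^2\gamma t/2m$. The potassium of a 4~pl cell (0.15~M) alone gives
$3\cdot10^5$ in one hour, more than thirteen orders of magnitude above the
value in the table. The energy resolution limit \cite{kominis} would let the
same cell sense a few fT. By (\ref{cr}), a change $|p-p'|=0.1$ through the
Lorentz force needs at least 80~mT.

\medskip
\underline{\it In short}: away from equilibrium the ions do sense the static
field, but each $kT$ of dissipation yields at most $(\mu\,\delta B)^2/4$ of
relative entropy. This rate can be attained, and within the stated dynamics no
spiral, threshold or resonance can exceed it.

\section*{4. Discussion - Suggestion}

The heuristic energy comparison of ref.~\cite{zi} has been replaced by sharp
inequalities, and its conclusion is reversed for cell-sized aqueous media. No
model of the spiral was needed, since any amplifier is part of $\cal L$. Once
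(\ref{key}) is noticed, the infinitesimal classical limit of (\ref{cr}) can
also be obtained from the general response inequality of ref.~\cite{vu}. The
finite-field result (\ref{main}), its extension (\ref{rec}) and the quantum
result (\ref{quant}) go beyond that linear theory.

The scope should be kept in mind. The damping is Markovian and the solvent is
at rest, so bulk flow and hydrodynamic coupling between ions are not treated.
The quantum model omits any field dependence of the relaxation rates or of the
other couplings. Magnetic particles are not included. For large cultures or
whole organisms $W$ can reach many joules, and (\ref{num}) then ceases to be
restrictive.

Three suggestions follow for experiment:
{\bf a)} The imaging proposed in ref.~\cite{zi} should be done at two static
fields with an identical ELF field. Switching the ELF field on and off is not
enough. A 50~Hz, $50~\mu$T field, 1~cm from the coil axis, gives $J\sim10\,kT$
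per hour in a single cell, so (\ref{main}) does not exclude an action of the
induced electric field, for instance at the spiral's own frequency. But
(\ref{cr}), applied with the ELF field on and again with it off, shows that
the size of such an effect can vary with the static field by at most twice the
limit in (\ref{num}).
{\bf b)} The dissipation should be measured as well, since (\ref{num}) then has
no free parameter. Telling two static fields apart with both error rates at
5\% requires $K\ge0.9\ln19$, i.e.\ about 130~J summed over all samples.
{\bf c)} A reproducible violation would constrain the receptor. In the cell of
the table, $|p-p'|=0.1$ requires $\kappa\ge3\cdot10^{-8}$. For calcium this
means a friction $10^4$ times lower than in water, with the cell's entire
dissipation passing through that friction. An electron spin with
$\tau=1~\mu$s has $\kappa\approx18$, so relation (\ref{quant}) places no
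comparable obstacle before radical pairs \cite{hore}.

Thus, a calcium spiral seen to respond appreciably to a static field of
geomagnetic strength would point to a receptor other than the orbital motion
of its dissolved ions.

\begin{thebibliography}{99}

\bibitem{zi} K. Zioutas, {\it On the interaction of extreme-low-frequency
(ELF) radiation with living matter's coherent spiral states}, arXiv preprint
(January 1996).
\bibitem{liboff} A. R. Liboff, J. Biol. Phys. {\bf 13} (1985) 99.
\bibitem{lednev} V. V. Lednev, Bioelectromagn. {\bf 12} (1991) 71.
\bibitem{park} W. C. Parkinson, C. T. Hanks, Bioelectromagn. {\bf 10} (1989)
129.
\bibitem{pazur} A. Pazur, V. Rassadina, BMC Plant Biol. {\bf 9} (2009) 47.
\bibitem{halle} B. Halle, Bioelectromagn. {\bf 9} (1988) 381.
\bibitem{adair} R. K. Adair, Phys. Rev. {\bf A43} (1991) 1039.
\bibitem{weaver} J. C. Weaver, R. D. Astumian, Science {\bf 247} (1990) 459.
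\bibitem{kattnig} D. R. Kattnig, arXiv:2602.23485.
\bibitem{bvl} H.-J. van Leeuwen, J. Phys. Radium {\bf 2} (1921) 361.
\bibitem{noneq} A. M. Jayannavar, M. Sahoo, arXiv:0704.2992.
\bibitem{kominis} I. K. Kominis, arXiv:2405.14687; I. K. Kominis,
E. Gkoudinakis, arXiv:2410.07186.
\bibitem{ds} A. Dechant, S.-i. Sasa, Proc. Natl. Acad. Sci. USA {\bf 117}
(2020) 6430.
\bibitem{rtur} K. Ptaszy\'nski, T. Aslyamov, M. Esposito, Phys. Rev. Lett.
{\bf 133} (2024) 227101; H.-M. Chun, E. Kwon, H. Park, J. S. Lee,
arXiv:2601.16387.
\bibitem{vu} T. Van Vu, V. T. Vo, R. Bao, K. Saito, arXiv:2608.20013 and
arXiv:2611.26267.
\bibitem{metro} U. Alushi, W. G\'orecki, S. Felicetti, R. Di Candia,
arXiv:2402.15559; s. also R. Demkowicz-Dobrza\'nski, J. Czajkowski,
P. Sekatski, Phys. Rev. {\bf X7} (2017) 041009.
\bibitem{lech} J. Lechleiter, S. Girard, E. Peralta, D. Clapham, Science
{\bf 252} (1991) 123.
\bibitem{jaffe} L. F. Jaffe, Proc. Natl. Acad. Sci. USA {\bf 88} (1991) 9883.
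\bibitem{stein} O. Steinbock, V. Zykov, S. C. M\"uller, Nature {\bf 366}
(1993) 322; O. Steinbock, J. Sch\"utze, S. C. M\"uller, Phys. Rev. Lett.
{\bf 68} (1992) 248.
\bibitem{seifert} U. Seifert, Rep. Prog. Phys. {\bf 75} (2012) 126001. For the
information balance used in proving (\ref{rec}), compare J. M. Horowitz,
M. Esposito, Phys. Rev. {\bf X4} (2014) 031015.
\bibitem{cover} T. M. Cover, J. A. Thomas, Elements of Information Theory,
2nd ed., Wiley (2006).
\bibitem{brs} V. I. Bogachev, M. R\"ockner, S. V. Shaposhnikov, J. Funct.
Anal. {\bf 271} (2016) 1262.
\bibitem{bc} S. L. Braunstein, C. M. Caves, Phys. Rev. Lett. {\bf 72} (1994)
3439.
\bibitem{flow} X.-M. Lu, X. Wang, C. P. Sun, Phys. Rev. {\bf A82} (2010)
042103. For its use in bounding sensitivity, by expressing the Hamiltonian
through the jump operators, s. K. Wan, R. Lasenby, Phys. Rev. Research
{\bf 4} (2022) 023092.
\bibitem{spohn} H. Spohn, J. Math. Phys. {\bf 19} (1978) 1227. For the
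eigenbasis form and the logarithmic-mean step, s. K. Funo, N. Shiraishi,
K. Saito, New J. Phys. {\bf 21} (2019) 013006.
\bibitem{atkins} P. Atkins, J. de Paula, Physical Chemistry, Oxford University
Press, table of ionic mobilities in water at 298~K.
\bibitem{hore} P. J. Hore, H. Mouritsen, Annu. Rev. Biophys. {\bf 45} (2016)
299.

\end{thebibliography}
\end{document}
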